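\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\uF}{\underline{\F}}
\newcommand{\p}{{}^p}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Dmix}{D^{\mathrm{mix}}}
\newcommand{\coh}{\mathsf{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\Nilp}{\mathrm{N}}
\newcommand{\la}{\langle}
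\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Amplitude of nearby cycles]{The perverse amplitude of nearby cycles for parity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar showed that his nearby cycles functor for complexes of parity sheaves is $t$-exact under a conjectural form of Artin vanishing. We replace this hypothesis by explicit bounds in terms of the relative dimension $d$ and the characteristic $p$ of the coefficients. For varieties that are split over $\Q$, the functor is $t$-exact when $p>d$. It takes perverse parity sheaves to perverse sheaves when $d\le 2p-2$, and beyond that range to complexes in perverse degrees of absolute value at most $d-2p+2$. This bound is attained for every $p$ and $d$. We also find the optimal bounds for arbitrary varieties.
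\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X$ be a stratified complex variety with an action of a group $G=\Gm\ltimes H$, and let $f:X\to\bA^1$ be a homogeneous $H$-invariant function. Write $\bi:X_0\hookrightarrow X$ for its zero locus and $\bj:X_\eta\hookrightarrow X$ for the complement. Under assumptions recalled in \S\ref{ss:parity}, Achar~\cite{achar} has constructed a nearby cycles functor
\[
\Psi_f:\Dmix_\Gm(X_\eta/H,\bk)\to\Dmix(X_0/H,\bk)
\]
between mixed modular derived categories, that is, between homotopy categories built from the parity sheaves of~\cite{jmw}.

The classical nearby cycles functor is $t$-exact for the perverse $t$-structure. Achar proves the same for $\Psi_f$ in~\cite[Theorem~10.5]{achar}, on the condition that the mixed functors $\bj_!$ and $\bj_*$ are $t$-exact. This condition is~\cite[Hypothesis~10.4]{achar}, and it is left there as a conjecture. In this paper, we bound the failure of $t$-exactness without assuming it, and we construct examples that attain the bounds.

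\subsection{Bounds and their optimality}\label{ss:results}

Let $\F$ be the residue field of $\bk$, and let $d_s$ be the dimension of the stratum $X_s$. The \emph{relative dimension} is
\begin{equation}\label{eqn:d}
d=\max\{\,d_s-d_t-1\mid X_s\subset X_\eta,\ X_t\subset\overline{X_s}\smallsetminus X_\eta\,\},
\end{equation}
with $d=0$ if this set is empty. It is at most the dimension of $f^{-1}(1)$.

We say that $X$ is \emph{split} over a field $K\subset\C$ if, roughly, its stratum closures have resolutions over $K$ whose fibers have cohomology of Tate type (Definition~\ref{defn:split}). Fibers paved by affine spaces over $K$ are the typical case. Set
\begin{equation}\label{eqn:e}
e=\begin{cases}
[K(\zeta_p):K]&\text{if $\F$ has characteristic $p>0$ and $X$ is split over $K$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Let $\cF\in\Dmix_\Gm(X_\eta/H,\bk)$ be perverse.
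\begin{enumerate}
\item We have $\p\coh^i(\Psi_f(\cF))=0$ for $|i|>\max(0,d-e)$.\label{it:all}
\item If $\cF$ is a parity complex, then $\p\coh^i(\Psi_f(\cF))=0$ for $|i|>\max(0,d-2e)$.\label{it:parity}
\item If $\F$ has characteristic $0$ and $X$ is split over a finitely generated field, then $\Psi_f$ is $t$-exact.\label{it:zero}
\item The functor $\Psi_f$ is $t$-exact if and only if $\bj_!$ and $\bj_*$ are.\label{it:converse}
\end{enumerate}
\end{thm}

In particular, if $X$ is split over $\Q$ and $p>d$, then Achar's hypothesis holds. The exactness of his maximal extension and vanishing cycles functors~\cite[Propositions~10.7 and~10.9]{achar} is then unconditional as well.

\begin{thm}\label{thm:sharp}
Suppose $\F$ has characteristic $p>0$. In each of the following cases, there are a pair $(X,f)$ of relative dimension $d$ and a perverse sheaf $\cF$ such that $\p\coh^i(\Psi_f(\cF))\ne0$:
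\begin{enumerate}
\item $d\ge2$, $i=d-1$, and $X$ is split over $\Q(\zeta_p)$;\label{it:s1}
\item $d\ge3$, $i=d-2$, and $X$ is split over $\Q(\zeta_p)$;\label{it:s2}
\item $d\ge2p-1$, $i=d-2(p-1)$, and $X$ is split over $\Q$.\label{it:s3}
\end{enumerate}
In the last two cases, $X_\eta$ is a single stratum and $\cF$ is the shifted constant sheaf.
\end{thm}

Thus, in every positive characteristic, both bounds of Theorem~\ref{thm:main} are optimal for arbitrary varieties. For perverse parity sheaves, the bound is also optimal over $\Q$: their nearby cycles are perverse on all split varieties of relative dimension $d$ \emph{if and only if} $d\le 2p-2$.

Two questions remain open here. For odd $p$ and arbitrary perverse sheaves over $\Q$, we only locate the optimal bound between $d-2(p-1)$ and $d-(p-1)$, so $t$-exactness is undecided for $p\le d\le 2p-2$. We also make no claim of optimality for nonsplit varieties in characteristic $0$.

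\subsection{Artin vanishing and weights}

The mixed stalks of $\bj_*\cF$ turn out to be the $E_2$-page of a spectral sequence converging to the classical stalks, for suitable generators $\cF$. The latter obey Artin vanishing, so a class of excessive degree must be killed by a differential. The Galois action forces that differential to be long, and there is little room for long differentials when $d$ is small.

The example over $\Q$ comes from the smooth affine variety
\begin{equation}\label{eqn:U}
U=\{(P,z_1,\dots,z_m)\in\bA^{p-1}\times(\bP^1)^m\mid\text{no $z_i$ is a root of $P$}\},
\end{equation}
where $P$ runs over monic polynomials of degree $p$ whose roots sum to zero. The projection $U\to\bA^{p-1}$ has a section, while every multisection at infinity has degree divisible by $p$. The section therefore survives on the $E_2$-page modulo $p$, although its degree $2m$ exceeds $\dim U$ once $m\ge p$.

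\subsection{Earlier work}

Achar and Rider~\cite{arider} computed $\Psi_f$ on the constant sheaf for $f=x_1\cdots x_n$ and for one family of global Schubert varieties, and found it to be perverse. The analogue of Achar's hypothesis for stratifications by affine spaces is Assumption~(A2) of Achar and Riche~\cite{ar}, who verified it for Kac--Moody flag varieties. For stratified Tate motives, the corresponding statement is deduced from a realization functor in characteristic $0$ in~\cite{sw}, and is taken as an assumption in~\cite{ek}.

Our spectral sequence is modeled on the weight spectral sequences of Gillet--Soul\'e~\cite{gs} and Bondarko~\cite{bondarko}. The use of Galois eigenvalues modulo $p$ as a substitute for weights follows Riche--Soergel--Williamson~\cite{rsw} and Cirici--Horel~\cite{ch}. Theorem~\ref{thm:main}\eqref{it:converse} comes from the nilpotence argument used in~\cite{achar,reich}.

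\subsection{Contents of the paper}

Section~\ref{sec:prelim} fixes the setting and describes the perverse $t$-structure in terms of stalks. In Section~\ref{sec:artin}, we construct the spectral sequence and bound the amplitude of an affine open inclusion. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nearby}. Section~\ref{sec:cones} turns a projective variety with a normal crossings divisor into a pair $(X,f)$, and Section~\ref{sec:examples} applies this to prove Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parity sheaves}\label{ss:parity}

The ring $\bk$ is a field or a complete discrete valuation ring with uniformizer $\varpi$. The strata $j_s:X_s\hookrightarrow X$ are smooth, connected and $G$-stable. As in~\cite[\S2.2]{achar}, we require the following for each $s$:
\begin{enumerate}
\item[(P1)] The ring $\coh^\bullet_G(X_s,\bk)$ is even and free over $\bk$.
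\item[(P2)] All equivariant local systems on $X_s$ are trivial.
\item[(P3)] The object $\ubk_{X_s}\{d_s\}$ extends to an indecomposable parity complex $\cE_s$ supported on $\overline{X_s}$.
\end{enumerate}
Here $\{1\}$ is the shift in the ordinary derived category. The definition of $\Psi_f$ in~\cite[\S10.1]{achar} requires one more condition:
\begin{enumerate}
\item[(P4)] The weight of $f$ is invertible in $\bk$, the set $X_0$ is a union of strata, and for $X_t\subset X_0$, the ring $\coh^\bullet_G(X_t,\bk)$ is free over $\coh^\bullet_\Gm(\mathrm{pt},\bk)=\bk[\xi]$.
\end{enumerate}
The class $\xi$ then vanishes on $X_\eta$. We do not use $f$, (P4), or the form of the group $G$ until Section~\ref{sec:nearby}.

Let $\Dmix_G(X,\bk)$ be the bounded homotopy category of $G$-equivariant parity complexes. This is the category denoted by $\Dmix_\Gm(X/H,\bk)$ above. Its shift is $[1]$, and $\la1\ra=\{-1\}[1]$. We use the recollement and the perverse $t$-structure $(\p D^{\le0},\p D^{\ge0})$ of~\cite[\S\S6--7]{achar} and~\cite{ar}. Verdier duality $\D$, restriction to an open union of strata, and the functors $j_t^*$ and $j_t^!$ are all computed term by term.

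For a locally closed inclusion $h$, the objects $h_!\cF$ and $h_*\cF$ are the extensions of $\cF$ killed by $j_t^*$, resp.~$j_t^!$, for all the remaining strata. It follows that $\D$ exchanges $h_!$ and $h_*$, and that both commute with extension of scalars.

\subsection{Stalks}

For a complex $\cG=(\cG^a)_{a\in\Z}$ in $\Dmix_G(X,\bk)$ and a point $x\in X$, set
\[
\coh^{a,b}_x(\cG)=H^a\big(H^b(\cG^\bullet_x)\otimes_\bk\F\big).
\]
A distinguished triangle gives a long exact sequence in $a$. These groups do not change when we extend scalars to $\F$, and they commute with field extensions.

\begin{lem}\label{lem:stalk}
We have $\cG\in\p D^{\le n}$ if and only if $\coh^{a,b}_x(\cG)=0$ whenever $x\in X_t$ and $a+b+d_t>n$. In that case $\D\cG\in\p D^{\ge-n}$, and if $\bk$ is not a field, the cone of $\varpi:\D\cG\to\D\cG$ also lies in $\p D^{\ge-n}$.
\end{lem}

\begin{proof}
We may assume that $X=X_t$. Parity complexes on $X_t$ are equivalent to finitely generated graded free modules over the graded local ring $\coh^\bullet_G(X_t,\bk)$. After cancelling invertible matrix entries in the differential, we may assume that $\cG^a$ contains $\ubk\{-b\}$ with multiplicity $\dim\coh^{a,b}_x(\cG)$. Now
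\[
\ubk\{-b\}[-a]=\ubk\{d_t\}\la b+d_t\ra[-a-b-d_t].
\]
By~\cite[Lemma~7.1]{achar}, the heart is generated under extensions by the objects $\ubk\{d_t\}\la m\ra$ and, if $\bk$ is not a field, the cones of $\varpi$ on them. Filtering $\cG$ by its terms shows that the vanishing condition implies all three inclusions. Conversely, $\p D^{\le n}$ is generated under extensions by the $\ubk\{d_t\}\la m\ra[-r]$ with $r\le n$, and these satisfy the vanishing condition.
\end{proof}

\subsection{Split varieties}

A complex of \'etale $\F_l$-sheaves is \emph{of Tate type} if its odd cohomology sheaves vanish, and its cohomology sheaf in each degree $2m$ is an iterated extension of copies of $\F_l(-m)$.

\begin{defn}\label{defn:split}
We say that $X$ is \emph{split} over $K\subset\C$ if the following hold.
\begin{enumerate}
\item The group $G$ is linear, and $G$, $X$, the action and the strata are defined over $K$.
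\item Each $\overline{X_s}$ has an equivariant resolution of singularities $\pi_s$ over $K$, which is an isomorphism over $X_s$, such that $(\pi_{s*}\F_l)|_{X_t}$ is of Tate type for all $t$ and all primes $l$.
\end{enumerate}
\end{defn}

The Tate condition holds if $\pi_s$ is Zariski locally trivial over each stratum, with fiber paved by affine spaces over $K$. For instance, Schubert varieties and toric varieties are split over $\Q$.

\begin{lem}\label{lem:scalars}
If $X$ is split, then \textup{(P1)--(P3)} hold over the prime field of $\F$. If that field is $\Q$, they also hold over $\Z_l$ for almost all $l$.
\end{lem}

\begin{proof}
Finitely generated linear groups are residually finite. So (P2) says that the equivariant fundamental group of $X_s$ has no nontrivial finite quotient, and it does not depend on the coefficients. For (P3), the complex $\pi_{s*}\Z_l$ has even, locally free cohomology sheaves on each stratum, because this is true modulo $l$. It is self-dual up to an even shift, so it is a parity complex. The same follows over $\F_l$ and $\Q$, and we take a summand.

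Condition (P1) passes to $\F$ and then to its prime field. Finally, if $G\subset\mathrm{GL}_n$, then $\coh^\bullet_G(X_s,\Z)$ is finitely generated over the noetherian ring $\coh^\bullet_{\mathrm{GL}_n}(\mathrm{pt},\Z)$. It therefore has $l$-torsion for only finitely many $l$.
\end{proof}

\section{Artin vanishing up to a bounded error}\label{sec:artin}

In this section, $\bj:X_\eta\hookrightarrow X$ is the inclusion of any open union of strata such that $\bj$ is an affine morphism. Define $d$ and $e$ by~\eqref{eqn:d} and~\eqref{eqn:e}. We fix an ordering of the strata in which those of $X_\eta$ come first and every initial segment has open union.

\subsection{Galois structures}

Until Theorem~\ref{thm:artin}, the coefficient ring is a field $\F$, and we work in one of two settings. In the \emph{general setting}, $D(V)$ is the ordinary equivariant derived category of $V$, the twists $(m)$ are trivial, and $e=1$.

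In the \emph{split setting}, $X$ is split over $K$ and $\F=\F_p$. Choose an element of $\Gal(\overline K/K)$ that generates $\Gal(K(\zeta_p)/K)$. Replace $K$ by the fixed field of the prime-to-$p$ part of the closed subgroup it generates. This does not change $e$, and now $\Gal(\overline K/K)$ has order prime to $p$. Let $D(V)$ be the equivariant constructible \'etale derived category of the $K$-model of $V$. There is a comparison functor to the ordinary category, compatible with the sheaf operations~\cite[\S6.1]{bbd}. By the Hochschild--Serre spectral sequence, morphisms in $D(V)$ are the Galois-invariant ordinary morphisms.

In either setting, call an object of $D(X_t)$ \emph{Tate} if it is a direct sum of objects $\uF(-m)\{-2m\}$. By (P1),
\begin{equation}\label{eqn:odd}
\Hom(A,B\{1\})=0\qquad\text{if $A$ and $B$ are Tate.}
\end{equation}

\begin{lem}\label{lem:Eu}
Each $\cE_u\{-d_u\}$ lifts to an object $E_u\in D(X)$ such that all $j_t^*E_u$ and $j_t^!E_u$ are Tate. For $t\ne u$, a summand $\uF(-m)\{-2m\}$ of $j_t^*E_u$ has $m\le d_u-d_t-1$, and a summand of $j_t^!E_u$ has $m\le d_u-d_t$.
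\end{lem}

\begin{proof}
The first assertion needs proof only in the split setting. Let $P=\pi_{u*}\uF$. By (P2), the sheaf $\mathcal H^{2m}(j_t^*P)(m)$ is pulled back from a Galois module. This module is unipotent, and hence trivial, since the Galois group has order prime to $p$. By~\eqref{eqn:odd}, $j_t^*P$ is Tate. So is $j_t^!P$, because $\D P\cong P(d_u)\{2d_u\}$.

Let $A$ be the ordinary endomorphism algebra of $P$. Restriction to $X_u$ picks out a Galois-stable factor $\F$ of $A/\mathrm{rad}\,A$. Taking invariants is exact, so the unit of this factor lifts to an invariant primitive idempotent of $A$. It splits in $D(X)$ by~\cite{lechen}, and we let $E_u$ be its image.

The inequalities concern only the ordinary complex $E=\cE_u\{-d_u\}$. We claim that for $t\ne u$, the complex $j_t^*E$ lies in degrees $\ge0$ and $j_t^!E$ lies in degrees $\ge2$. We proceed by induction along the ordering, and we may assume that $X_t\subset\overline{X_u}$. Let $V$ be the initial segment ending with $X_t$, and let $i:X_t\hookrightarrow V$ and $h:V\smallsetminus X_t\hookrightarrow V$ be the inclusions. Consider the triangle
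\[
i^!E\to i^*E\to i^*h_*h^*E\to.
\]
By induction, its third term lies in degrees $\ge0$. Its first map vanishes on cohomology sheaves. Indeed, otherwise a shift of $i_*\uF$ would be a summand of $E|_V$, which is indecomposable by~\cite[Proposition~2.11]{jmw}. As $E$ is even, the claim follows.

Since $\D E\cong E\{2d_u\}$, the cohomology of $j_t^!E$ in degree $n$ is dual to that of $j_t^*E$ in degree $2(d_u-d_t)-n$. The claim therefore gives the required upper bounds.
\end{proof}

\subsection{Towers}

Let $V$ be an initial segment. A \emph{tower} on $V$ is a sequence of distinguished triangles
\[
M^a\xrightarrow{\alpha^a}A^a\xrightarrow{\beta^a}M^{a+1}\to M^a\{1\}\qquad(a\in\Z)
\]
in $D(V)$, where $A^a$ is a direct sum of objects $E_u(-k)\{-2k\}|_V$ with $X_u\subset V$. We require that $A^a=0$ for $|a|\gg0$ and that $M^a=0$ for $a\gg0$.

A tower determines two objects. Its \emph{total object} is $M=M^a\{-a\}$ for $a\ll0$. Its \emph{complex} is the object $A^\bullet\in\Dmix_G(V,\F)$ with differential $\alpha^{a+1}\beta^a$. The next lemma pushes both forward at once.

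\begin{lem}\label{lem:extend}
Let $V$ be an initial segment with last stratum $i:X_t\hookrightarrow V$, and let $h:V'\hookrightarrow V$ be the complement. Take a tower on $V'$, and let $B^a$ be the extension of $A^a$ to $V$ given by the same direct sum.
\begin{enumerate}
\item There is a tower on $V$ with total object $h_*M$, complex $h_*A^\bullet$, and terms $\tilde A^a=B^a\oplus i_*i^!B^{a+1}$.
\item There is a tower on $V$ with total object $h_!M$, complex $h_!A^\bullet$, and terms $\tilde A^a=B^a\oplus i_*i^*B^{a-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
These terms have the required form, since $i_*\uF=E_t|_V$.

(1) We construct extensions $\tilde M^a$ of $M^a$ with $i^!\tilde M^a\cong i^!B^a$ by descending induction, starting with $0$. Suppose $\tilde M^{a+1}$ is given. The last term of the exact sequence
\[
\Hom(B^a,\tilde M^{a+1})\to\Hom(A^a,M^{a+1})\to\Hom(i^*B^a,i^!\tilde M^{a+1}\{1\})
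\]
vanishes by~\eqref{eqn:odd}, so $\beta^a$ extends to $B^a$. Together with the adjunction map, this gives a morphism
\[
\tilde\beta^a:\tilde A^a\cong B^a\oplus i_*i^!\tilde M^{a+1}\to\tilde M^{a+1}.
\]
Complete it to a triangle with first term $\tilde M^a$, and identify the restriction of this triangle to $V'$ with the given one. The map $i^!\tilde\beta^a$ is a split epimorphism with kernel isomorphic to $i^!B^a$. So $i^!\tilde M^a\cong i^!B^a$, which completes the induction.

For $a\ll0$ we get $i^!\tilde M^a=0$, so the total object is $h_*M$. All the triangles split after applying $i^!$. Hence $i^!\tilde A^\bullet$ is contractible, and $\tilde A^\bullet\cong h_*A^\bullet$.

(2) This time we use ascending induction, starting with $\tilde M^a=h_!M^a$ for $a\ll0$, and we maintain an isomorphism $i^*\tilde M^a\cong i^*B^{a-1}$. The obstruction to extending $\alpha^a$ to a map $\tilde M^a\to B^a$ lies in $\Hom(i^*\tilde M^a,i^!B^a\{1\})=0$. Let $\tilde M^{a+1}$ be the cone of $\tilde M^a\to B^a\oplus i_*i^*\tilde M^a$. This triangle splits after applying $i^*$, so $i^*\tilde M^{a+1}\cong i^*B^a$. In particular, $\tilde M^a=0$ for $a\gg0$. We conclude as before.
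\end{proof}

\subsection{The spectral sequence}

Fix a stratum $X_s\subset X_\eta$, and put $c_u=d_s-d_u$. Let $\Delta_s\in\Dmix_G(X_\eta,\F)$ be the $!$-extension of the unshifted constant sheaf on $X_s$.

\begin{prop}\label{prop:key}
Let $\cF$ be either $\Delta_s$ or $\cE_s\{-d_s\}|_{X_\eta}$. In the latter case, assume that $\cE_s|_{X_\eta}$ is perverse. Let $x\in X_t\subset X\smallsetminus X_\eta$. The groups $\coh^{a,b}_x(\bj_*\cF)$ vanish for odd $b$. Suppose that $\coh^{a,2w}_x(\bj_*\cF)\ne0$, with $a+2w$ as large as possible. If $a+2w>c_t$, then
\[
a+w\le c_t-1\qquad\text{and}\qquad w\le c_t-e.
\]
\end{prop}

\begin{proof}
{\it Step 1. Construction of a tower.} For $\cF=\Delta_s$, start with the one-term tower $A^0=E_s$ on the initial segment ending with $X_s$. Extend it over the rest of $X_\eta$ by Lemma~\ref{lem:extend}(2). In the other case, take the one-term tower $A^0=E_s$ on $X_\eta$. In both cases, extend over the remaining strata by Lemma~\ref{lem:extend}(1). The resulting tower has complex $\bj_*\cF$.

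Its total object $M$ is the ordinary push-forward along $\bj$ of a complex in perverse degrees $\le d_s$. Since $\bj$ is affine,~\cite[Th\'eor\`eme~4.1.1]{bbd} gives
\begin{equation}\label{eqn:artin}
H^n(M_x)=0\qquad\text{for $n>c_t$.}
\end{equation}

{\it Step 2. Bounds on the terms.} We claim that every summand $E_u(-k)\{-2k\}$ of $A^a$ satisfies
\[
k\le c_u\qquad\text{and}\qquad a+k\le c_u,
\]
and that the second inequality is strict when $X_u\not\subset X_\eta$. This is true at the start. When a stratum $X_v$ is added, a summand indexed by $(u,a,k)$ creates new summands, whose indices are controlled by Lemma~\ref{lem:Eu}. If $X_v\subset X_\eta$, they are $(v,a+1,k+m)$ with $m\le c_v-c_u-1$. Otherwise, they are $(v,a-1,k+m)$ with $m\le c_v-c_u$. Both preserve the claim.

Applying Lemma~\ref{lem:Eu} once more to the summands with $u\ne t$, we find that for any $a$ and $w$,
\begin{equation}\label{eqn:region}
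H^{2w}(A^a_x)\ne0\quad\Longrightarrow\quad w\le c_t\ \text{ and }\ a+w\le c_t-1.
\end{equation}
This proves the first inequality in the proposition.

{\it Step 3. The differentials.} The tower gives a bounded spectral sequence
\[
E_1^{a,b}=\mathcal H^b(j_t^*A^a)\Longrightarrow\mathcal H^{a+b}(j_t^*M).
\]
The stalk of $E_2^{a,b}$ at $x$ is $\coh^{a,b}_x(\bj_*\cF)$. The odd rows vanish, and $E_r^{a,2w}$ is a direct sum of copies of $\uF(-w)$. So the only differentials after $E_1$ are of the form
\[
E_{2k+1}^{a-2k-1,\,2(w+k)}\to E_{2k+1}^{a,\,2w},\qquad k\ge1.
\]
Such a map vanishes unless $e$ divides $k$. Indeed, in the split setting $X_t$ is geometrically connected, and the cyclotomic character modulo $p$ has order $e$.

Now take $(a,w)$ as in the statement. By~\eqref{eqn:artin}, we have $E_\infty^{a,2w}=0$. By maximality, no nonzero differential leaves this position after $E_1$. So a nonzero differential enters it, from a row $2(w+k)$ with $k\ge e$. By~\eqref{eqn:region}, we have $w+k\le c_t$, as desired.
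\end{proof}

We now return to arbitrary coefficients $\bk$.

\begin{thm}\label{thm:artin}
Let $n=\max(0,d-e)$. Then
\[
\bj_*(\p D^{\le0})\subset\p D^{\le n}\qquad\text{and}\qquad\bj_!(\p D^{\ge0})\subset\p D^{\ge-n}.
\]
If $\F$ has characteristic $0$ and $X$ is split over a finitely generated field $K$, the same holds with $n=0$.
\end{thm}

\begin{proof}
On $X_\eta$, the category $\p D^{\le0}$ is generated under extensions, twists and $[1]$ by the objects $\Delta_s\{d_s\}$. The category $\p D^{\ge0}$ is generated under extensions, twists and $[-1]$ by their duals and, if $\bk$ is not a field, the cones of $\varpi$ on their duals. By Lemma~\ref{lem:stalk}, it is enough to show that
\begin{equation}\label{eqn:goal}
\coh^{a,b}_x(\bj_*\Delta_s)=0\qquad\text{for $x\in X_t\subset\overline{X_s}\smallsetminus X_\eta$ and $a+b-c_t>n$.}
\end{equation}
For this we may replace $\bk$ by $\F$. If $e>1$, we may further replace it by $\F_p$, by Lemma~\ref{lem:scalars}. By Proposition~\ref{prop:key}, a nonzero group of top degree has either $a+2w\le c_t$ or
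\[
a+2w-c_t=(a+w)+w-c_t\le c_t-1-e\le d-e.
\]

For the last assertion, choose a prime $l$ such that $[K(\zeta_l):K]\ge d$ and (P1)--(P3) hold over $\Z_l$. Then~\eqref{eqn:goal} holds with $n=0$ over $\Z_l$. The cohomology of a bounded complex of finite free $\Z_l$-modules is no larger over $\Q_l$ than over $\F_l$. So~\eqref{eqn:goal} holds over $\Q_l$, hence over $\Q$, and hence over $\F$ and $\bk$.
\end{proof}

\begin{rmk}
Suppose $G$ is trivial and $X$ is stratified by affine spaces and split over $\Q$. Applying Theorem~\ref{thm:artin} to $X_s\hookrightarrow\overline{X_s}$ shows that Assumption~(A2) of~\cite{ar} holds whenever $p\ge\dim X$.
\end{rmk}

\section{The nearby cycles functor}\label{sec:nearby}

From now on, we assume (P4). We first reduce questions about $\Psi_f$ to questions about $\bj_*$ and $\bj_!$.

\begin{lem}\label{lem:compare}
Let $\cF\in\Dmix_G(X_\eta,\bk)$ and $n\in\Z$. Then $\Psi_f(\cF)$ lies in $\p D^{\le n}$ if and only if $\bi^*\bj_*\cF$ does. It lies in $\p D^{\ge n}$ if and only if $\bi^!\bj_!\cF$ does.
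\end{lem}

\begin{proof}
By~\cite[Lemma~10.2 and Remark~5.6]{achar}, there are distinguished triangles
\begin{gather*}
\Psi_f(\cF)\xrightarrow{\Nilp}\Psi_f(\cF)\la2\ra\to\bi^*\bj_*\For(\cF)\to,\\
\bi^!\bj_!\For(\cF)\to\Psi_f(\cF)\xrightarrow{\Nilp}\Psi_f(\cF)\la2\ra\to
\end{gather*}
with $\Nilp$ nilpotent. The forgetful functor $\For$ commutes with the recollement functors, is $t$-exact, and is faithful on perverse sheaves~\cite[Proposition~6.7, Lemma~7.3, Proposition~7.4]{achar}. So it does not affect the degrees in which an object has perverse cohomology.

There is nothing to prove if $\Psi_f(\cF)=0$. Otherwise, let $k$ be the largest degree in which it has perverse cohomology. The first triangle shows that $\bi^*\bj_*\For(\cF)$ lies in $\p D^{\le k}$, with $k$th cohomology the cokernel of $\p\coh^k(\Nilp)$. This cokernel is nonzero by nilpotence. The second assertion follows in the same way from the kernel of $\Nilp$ in the smallest degree.
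\end{proof}

The next lemma says that nonzero stalk groups of $\bj_*\cF$ come in pairs.

\begin{lem}\label{lem:pairs}
Let $\cF\in\Dmix_G(X_\eta,\bk)$ and $x\in X_0$. If $\coh^{a,b}_x(\bj_*\cF)\ne0$, then at least one of $\coh^{a+1,b-2}_x(\bj_*\cF)$ and $\coh^{a-1,b+2}_x(\bj_*\cF)$ is nonzero.
\end{lem}

\begin{proof}
Suppose $x\in X_t$, and regard $j_t^*\bj_*\cF$ as a complex of graded free modules over $\coh^\bullet_G(X_t,\bk)$. By (P4), the class $\xi$ is nonzero in $\coh^2_G(X_t,\bk)\otimes\F$. So there is a graded homomorphism of $\bk[\xi]$-algebras $\coh^\bullet_G(X_t,\bk)\to\F[\xi]/(\xi^2)$. Let $(C,\delta)$ be the complex obtained by extension of scalars. The cohomology of $C/\xi C$ is $\coh^{\bullet,\bullet}_x(\bj_*\cF)$.

Since $\xi$ vanishes on $X_\eta$, adjunction shows that $\xi:\bj_*\cF\to\bj_*\cF\{2\}$ is null-homotopic. Thus $\xi=\delta h+h\delta$ on $C$, for an operator $h$ of bidegree $(-1,2)$. Let $v\in C$ lift a cycle in $C/\xi C$, and write $\delta v=\xi u$. Then $[v]\mapsto[u]$ is the connecting homomorphism $\partial$, of bidegree $(1,-2)$. The equation $\delta hv=\xi(v-hu)$ shows that $\partial h+h\partial$ is the identity on the cohomology of $C/\xi C$. The lemma follows.
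\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts~\eqref{it:all} and~\eqref{it:zero} follow from Theorem~\ref{thm:artin} and Lemma~\ref{lem:compare}. The functor $\bj_*$ is always left $t$-exact, and it is right $t$-exact if and only if $\bi^*\bj_*$ is. With the analogous statement for $\bj_!$, Lemma~\ref{lem:compare} gives part~\eqref{it:converse}.

For part~\eqref{it:parity}, let $n=\max(0,d-2e)$. The class of perverse parity complexes is stable under $\D$. By Lemmas~\ref{lem:stalk} and~\ref{lem:compare}, it is therefore enough to show that $\bj_*\cF\in\p D^{\le n}$. We may extend scalars to $\F$ and pass to a summand, so that $\cF=\cE_s|_{X_\eta}$. If $e>1$, this object comes from the one over $\F_p$. Indeed, the latter has a local endomorphism ring with residue field $\F_p$, so it stays indecomposable over $\F$. Thus Proposition~\ref{prop:key} applies.

Take $(a,w)$ as in that proposition, with $a+2w>c_t$. By maximality and Lemma~\ref{lem:pairs}, the stalk group in bidegree $(a+1,2w-2)$ is nonzero. The tower was built from a single term in degree $0$ using only Lemma~\ref{lem:extend}(1), so it has no terms in positive degrees. Hence $a\le-1$, and
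\[
a+2w-c_t\le-1+2(c_t-e)-c_t\le d-2e.
\]
We conclude by Lemma~\ref{lem:stalk}.
\end{proof}

\section{Cones}\label{sec:cones}

For the rest of the paper, $\F$ has characteristic $p>0$. A homogeneous function on an affine cone rarely satisfies (P1)--(P4). In this section, we enlarge the strata of such a cone so that these conditions hold. Near the vertex, the cone is only multiplied by a torus.

\subsection{The construction}\label{ss:data}

We start from the following data.
\begin{itemize}
\item A normal projective variety $Y_0$ of dimension $d\ge2$, and a finite set $\Sigma\subset Y_0$, possibly empty.
\item A projective resolution $\rho:Y\to Y_0$, which is an isomorphism away from $\Sigma$, such that $D_0=\rho^{-1}(\Sigma)$ is a divisor.
\item A simple normal crossings divisor $D_1+\dots+D_n$ on $Y$, disjoint from $D_0$, which is the support of an effective ample divisor $\sum a_iD_i$ on $Y_0$.
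\end{itemize}
A \emph{face} is a connected component of $D_I=\bigcap_{i\in I}D_i$ for some $I\subset\{1,\dots,n\}$. In particular, $Y$ is a face. We assume that the faces are simply connected, and that the faces and the fibers of $\rho$ have even, torsion-free integral cohomology.

Replacing each $a_i$ by $kpa_i+1$ for some large $k$, we may assume that the $a_i$ are prime to $p$. Let $L=\cO(\sum a_iD_i)$, and let $N$ be the affine cone over $(Y_0,L)$. Let $\tilde N$ be the total space of $L^{-1}$ on $Y$, with its proper map $\tilde N\to N$. For $0\le i\le n$, let $s_i$ be the canonical section of $\cO(D_i)$. Put $a_0=0$ and $H=\Gm^{n+1}$.

Let $X'=N\times H$, with coordinates $(\lambda,w)$. Let $X''$ be the variety of tuples
\[
(y,\lambda,z,w),\qquad y\in Y,\quad\lambda\in L^{-1}_y\smallsetminus0,\quad z_i\in\cO(D_i)_y,\quad w_i\in\bA^1\quad(0\le i\le n)
\]
such that
\[
z_iw_i=s_i(y)\quad\text{for all $i$},\qquad z_0\ne0.
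\]
For $i\ge1$, the sections $s_i$ that vanish at a given point are part of a coordinate system there. So $X''$ is smooth, and $z_1\cdots z_n=0$ is a simple normal crossings divisor on it.

Where all $w_i$ are nonzero, $z$ is determined by the other coordinates, and $y\notin D_0$. The map $(\lambda,w)$ identifies this open subset of $X''$ with an open subset of $X'$, and also with one of $\tilde N\times H$. Glue along it to obtain
\[
X=X'\cup X'',\qquad\tilde X=(\tilde N\times H)\cup X'',
\]
and a proper map $\pi:\tilde X\to X$. The variety $X$ is separated: $X'\cap X''$ is the fiber product of $X'$ and $X''$ over $N\times\bA^{n+1}$, so it is closed in $X'\times X''$.

Let $G=\Gm\times H$ act by
\[
\textstyle(g,h)\cdot(\lambda,z_i,w_i)=\big(g\prod_kh_k^{a_k}\cdot\lambda,\ h_i^{-1}z_i,\ h_iw_i\big).
\]
Define $f=\lambda\prod z_i^{a_i}$ on $X''$. On $X'$, this is the degree-one function $\prod s_i^{a_i}$ on $N$ divided by $\prod w_i^{a_i}$. So $f$ is a regular $H$-invariant function of weight $1$ on $X$.

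The strata of $X$ are as follows:
\begin{itemize}
\item for each component $Z$ of $D_I$, the set $X_Z\subset X''$ where $y\in Z$ and $z_i=0$ exactly for $i\in I$;
\item for each $\sigma\in\Sigma$, the product $X_\sigma$ of $H$ with the punctured ray of $N$ over $\sigma$;
\item the vertex stratum $X_v=\{0\}\times H$.
\end{itemize}
The last two kinds are $G$-orbits, and $X''$ has a normal crossings stratification. So the stratification is locally trivial along each stratum. The set $X_\eta$ is the union of $X_Y$ and the $X_\sigma$. The relative dimension is $d$, since $X_v$ has codimension $d+1$.

\begin{lem}\label{lem:axioms}
The pair $(X,f)$ satisfies \textup{(P1)--(P4)}. Suppose that the data, the faces and the points of $\Sigma$ are defined over $K$, and that the faces and the fibers $\rho^{-1}(\sigma)$ have cohomology of Tate type modulo every prime. Then $X$ is split over $K$.
\end{lem}

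\begin{proof}
The orbit $X_\sigma$ is free, and $X_v$ has stabilizer $\Gm$. So (P1), (P2) and (P4) hold for them.

Let $\eta_0,\dots,\eta_n$ be the coordinate characters of $H$, and let $Z$ be a component of $D_I$. Let $T_I\cong\Gm^I$ be the common kernel of $\xi+\sum a_i\eta_i$ and the $\eta_i$ with $i\notin I$. On $X_Z$, the $w_i$ with $i\in I$ are free, and the other $w_i$ are determined. So $X_Z$ is the product of $\bA^I$ with a $G/T_I$-torsor over $Z$. Its Borel construction is homotopy equivalent to $Z\times BT_I$. This is simply connected, and
\[
\textstyle\coh^\bullet_G(X_Z,\bk)=H^\bullet(Z,\bk)[\eta_i\mid i\in I],\qquad\xi\in-\sum_{i\in I}a_i\eta_i+H^2(Z,\bk).
\]
If $I\ne\varnothing$, we may take $\xi$ as one of the polynomial generators, because the $a_i$ are units in $\bk$. This gives (P1), (P2) and (P4).

The closure of $X_Z$ in $\tilde X$ is smooth, and it resolves $\overline{X_Z}$. This resolution is an isomorphism over $\overline{X_Z}\cap X''$, and a product with fiber $Z$ over $X_v$. If $Z=Y$, it is a product with fiber $\rho^{-1}(\sigma)$ over $X_\sigma$. The closure of $X_\sigma$ has a bijective resolution by $\bA^1\times H$, and $X_v$ is closed. The direct images of the constant sheaves are therefore parity complexes. This gives (P3) and the last assertion.
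\end{proof}

\subsection{The stalk at the vertex}

\begin{prop}\label{prop:cone}
Let $(X,f)$ be as above.
\begin{enumerate}
\item Suppose that $\Sigma=\varnothing$, and that some nonzero class in $H^{2k}(Y,\F)$ restricts to zero on each of $D_1,\dots,D_n$. Then $\Psi_f(\ubk_{X_\eta}\{\dim X\})$ has nonzero perverse cohomology in some degree $\ge d-2k$.\label{it:c1}
\item Suppose that the classes in $H^2(Y,\F)$ of the irreducible components of $D_0$ are linearly dependent. Then there is a perverse sheaf $\cF$ on $X_\eta$ with $\p\coh^{d-1}(\Psi_f(\cF))\ne0$.\label{it:c2}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cP=\pi_*\ubk_{\tilde X}$, and let $x\in X_v$. The divisor $\pi^{-1}(X_0)$ has simple normal crossings. Its components are the closures $\tilde D_i$ of the divisors $z_i=0$, and the zero section $\tilde D_v=Y\times H$. As in~\cite{arider}, form the complex whose term in degree $-r$ is
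\[
\bigoplus_{I\subset\{1,\dots,n,v\},\ |I|=r}\pi_*\ubk_{\tilde D_I}\{-2r\},
\]
with differential the alternating sum of the Gysin maps.

We claim that this complex is $\bj_*\bj^*\cP$. For $i\notin I$, the Gysin map $\ubk_{\tilde D_{I\cup\{i\}}}\{-2\}\to\ubk_{\tilde D_I}$ becomes an isomorphism after $!$-restriction to $\tilde D_i$. The preimage of each stratum $X_t\subset X_0$ lies in one of the components. By proper base change, $j_t^!$ turns the complex into the cone of an isomorphism, and the claim follows.

At $x$, the last differential is the map
\[
\textstyle H^{b-2}(Y,\F)\oplus\bigoplus_{i=1}^nH^{b-2}(D_i,\F)\to H^b(Y,\F)
\]
given by $c_1(L^{-1})=-\sum a_i[D_i]$ and the Gysin maps. The first summand contributes nothing new to the image. Hence $\coh^{a,b}_x(\bj_*\bj^*\cP)=0$ for $a>0$, and
\begin{equation}\label{eqn:coker}
\textstyle\coh^{0,b}_x(\bj_*\bj^*\cP)=\operatorname{coker}\big(\bigoplus_{i=1}^nH^{b-2}(D_i,\F)\to H^b(Y,\F)\big).
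\end{equation}

(1) Here $\bj^*\cP=\ubk_{X_\eta}$. By Poincar\'e duality,~\eqref{eqn:coker} is nonzero for $b=2d-2k$. Lemma~\ref{lem:pairs} then shows that $\coh^{-1,\,2d-2k+2}_x(\bj_*\ubk_{X_\eta})\ne0$. After the shift $\{\dim X\}$, this class lies in perverse degree $(2d-2k+1)-(d+1)=d-2k$. Apply Lemmas~\ref{lem:stalk} and~\ref{lem:compare}.

(2) Let $\cP'$ be the direct image of the constant sheaf on the closed subset $L^{-1}|_{D_0}\times H$ of $\tilde X$. Thus $\cP'\cong\bigoplus_\sigma H^\bullet(\rho^{-1}(\sigma),\bk)\otimes\ubk_{\overline{X_\sigma}}$. The restriction map $\cP\to\cP'$ is an isomorphism over each $X_\sigma$. So there is a distinguished triangle
\[
\Delta\to\bj^*\cP\to\bj^*\cP'\to
\]
in $\Dmix_G(X_\eta,\bk)$, where $\Delta$ is the $!$-extension of $\ubk_{X_Y}$.

The object $\bj_*\bj^*\ubk_{\overline{X_\sigma}}$ is the complex $\ubk_{X_v}\{-2\}\to\ubk_{\overline{X_\sigma}}$ in degrees $-1$ and $0$. Its differential vanishes on stalks. So $\coh^{a,b}_x(\bj_*\bj^*\cP')$ is zero for $a>0$, and is $H^b(D_0,\F)$ for $a=0$. The long exact sequence, together with the naturality of $\mathrm{id}\to\bj_*\bj^*$, now shows that $\coh^{2,b}_x(\bj_*\Delta)=0$ and
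\[
\coh^{1,b}_x(\bj_*\Delta)=\operatorname{coker}\big(H^b(Y,\F)\to H^b(D_0,\F)\big).
\]
By assumption and Poincar\'e duality, this is nonzero for $b=2d-2$. By Lemma~\ref{lem:pairs}, we have $\coh^{0,2d}_x(\bj_*\Delta)\ne0$.

As in (1), $\Psi_f(\Delta\{\dim X\})$ therefore has cohomology in a degree $\ge d-1$. But $\Delta\{\dim X\}\in\p D^{\le0}$, and by Theorem~\ref{thm:main}\eqref{it:all}, $\Psi_f$ raises degrees by at most $d-1$. So we may take $\cF=\p\coh^0(\Delta\{\dim X\})$.
\end{proof}

The classes needed in part~\eqref{it:c1} will come from a standard argument with degrees of multisections.

\begin{lem}\label{lem:index}
Let $g:Y\to B$ be a morphism onto a $k$-dimensional projective variety, admitting a rational section. Suppose that whenever $D_i$ dominates $B$, its function field contains an extension of $\C(B)$ of degree $p$. Then the class in $H^{2k}(Y,\F)$ of a general fiber of $g$ is nonzero, and it restricts to zero on each $D_i$.
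\end{lem}

\begin{proof}
This class has intersection number $1$ with the closure of the section. Its restriction to $D_i$ is the class of a general fiber of $g|_{D_i}$, which is zero unless $D_i$ dominates $B$. In that case, let $D_i\to B_i\to B$ be the Stein factorization. The fiber is a disjoint union of $\deg(B_i/B)$ general fibers of $D_i\to B_i$. These are all homologous, and their number is divisible by $p$.
\end{proof}

\section{Examples}\label{sec:examples}

It remains to supply the data required by \S\ref{ss:data}.

\subsection{A quotient of a product of lines}

Let $d\ge2$, and let $Y_0=(\bP^1)^d/\mu_p$, where $\mu_p$ scales the coordinates $x_1,\dots,x_d$ simultaneously. The action is free outside $\{0,\infty\}^d$. Let $\Sigma$ be the image of this set, and let $\rho:Y\to Y_0$ be a projective toric resolution that is an isomorphism away from $\Sigma$. Since $Y_0$ is $\Q$-factorial, the exceptional locus $D_0$ is a divisor, and it supports a $\rho$-ample divisor. The fibers of $\rho$ are paved by Bia{\l}ynicki-Birula cells.

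Let $A_i\subset Y_0$ be the divisor $x_i^p=1$. These divisors avoid $\Sigma$ and meet transversally. Each intersection of $k\ge1$ of them is a disjoint union of copies of $(\bP^1)^{d-k}$, defined over $\Q(\zeta_p)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\eqref{it:s1}]
Take $D_i=A_i$ for $1\le i\le d$. Their sum is ample on $Y_0$, being the pullback of an ample divisor under the finite map $(x_1^p,\dots,x_d^p)$. So Lemma~\ref{lem:axioms} applies over $\Q(\zeta_p)$.

The function $x_1^p$ is a character of the torus of $Y$, and it is not the $p$th power of a character. Since $Y$ is smooth and complete, its divisor is nonzero modulo $p$. The nonexceptional components of this divisor have multiplicity $\pm p$. So the classes of the components of $D_0$ are dependent modulo $p$. Apply Proposition~\ref{prop:cone}\eqref{it:c2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\eqref{it:s2}]
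This time, apply \S\ref{ss:data} to the smooth variety $Y$ with no points contracted, and to the divisor
\[
A_1\cup\dots\cup A_{d-1}\cup g^{-1}\{0,\infty\},\qquad\text{where }g=x_d^p:Y\to\bP^1.
\]
It has simple normal crossings, and its faces are smooth projective toric varieties, split over $\Q(\zeta_p)$. It is the preimage of an ample divisor on $Y_0$, and it contains the exceptional locus. So it is the support of an effective ample divisor.

The curve $x_1=\dots=x_{d-1}=0$ gives a section of $g$. On $A_i$, the function $x_d/x_i$ is a $p$th root of $g$. By Lemma~\ref{lem:index} and Proposition~\ref{prop:cone}\eqref{it:c1}, the nearby cycles have cohomology in a degree $\ge d-2$. By Theorem~\ref{thm:main}\eqref{it:parity}, this degree is $d-2$.
\end{proof}

\subsection{Polynomials of degree \texorpdfstring{$p$}{p}}

We now compactify the variety~\eqref{eqn:U}. To control the cohomology of the faces, we use the Grothendieck ring $K_0(\mathrm{Var}_\Q)$, with $\bL=[\bA^1]$. Call a variety over $\Q$ \emph{polynomial} if its class in $K_0(\mathrm{Var}_\Q)[(\bL-1)^{-1}]$ lies in the subring generated by $\bL$ and $(\bL-1)^{-1}$.

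\begin{lem}\label{lem:poly}
A smooth, connected, projective polynomial variety $Z$ is geometrically connected, and $Z(\C)$ is simply connected. Its cohomology modulo every prime is of Tate type. In particular, its integral cohomology is even and torsion-free.
\end{lem}

\begin{proof}
By Bittner's theorem~\cite{bittner}, $K_0(\mathrm{Var}_\Q)$ is generated by smooth projective varieties, subject only to the blow-up relations. So the rule
\[
\textstyle Z\mapsto\sum_i[H^i(Z_{\overline\Q},\F_l)]\,q^i
\]
defines a ring homomorphism to power series over the Grothendieck ring of Galois representations over $\F_l$. It sends $\bL$ to $[\F_l(-1)]q^2$, so it inverts $\bL-1$. The image of a polynomial variety is thus an integral power series in $[\F_l(-1)]q^2$. This proves the assertions on cohomology. Taking $i=0$ and $l$ large gives geometric connectedness.

The class of $Z_\C$ is congruent to an integer modulo $\bL$. By Larsen--Lunts~\cite{ll}, $K_0(\mathrm{Var}_\C)/(\bL)$ is free on the stable birational classes of smooth projective varieties. So $Z_\C$ is stably rational, and hence simply connected.
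\end{proof}

We will also use functorial resolution of singularities~\cite[Theorems~3.35 and~3.36]{kollar}. To a variety in characteristic $0$ with a proper closed subset, called the boundary, it assigns a sequence of blow-ups. The result is smooth, the preimage of the boundary is a simple normal crossings divisor, and smooth points outside the boundary are untouched. The construction commutes with smooth pullback, and is therefore equivariant for group actions.

\begin{prop}\label{prop:compact}
For $m\ge1$, the variety $U$ of~\eqref{eqn:U} has a smooth projective compactification $Y$ over $\Q$ with the following properties.
\begin{enumerate}
\item The boundary has simple normal crossings, and is the support of an effective ample divisor.
\item The projection $U\to\bA^{p-1}$ extends to a morphism from $Y$ to a projective compactification of $\bA^{p-1}$.
\item All faces are polynomial.
\end{enumerate}
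\end{prop}

\begin{proof}
{\it Step 1. Construction of $Y$.} Let $\fh=\{x\in\bA^p\mid\sum x_a=0\}$, and set
\[
Y_1=\big(((\bA^1\times\fh)\smallsetminus0)\times(\bP^1)^m\big)/\Gm,
\]
where $\Gm$ scales all the coordinates $(t_0,x,z)$. This is a $(\bP^1)^m$-bundle over $\bP^{p-1}$, on which $S_p$ acts by permuting the $x_a$. Its boundary is the union of the divisor $t_0=0$ and the divisors $z_i=x_a$. The quotient by $S_p$ of the complement of the boundary is $U$.

A \emph{flat} is an intersection of one or more of the divisors $z_i=x_a$. Let $Y_2$ be the blow-up of $Y_1$ along the product of the ideals of all flats. Let $Y_3=Y_2/S_p$, and let $Y\to Y_3$ be the functorial resolution. Property (2) holds for the map $Y\to\bP^{p-1}/S_p$.

The sum of the divisors $z_i=x_a$ is ample relative to $\bP^{p-1}$. So the boundary of $Y_1$ is the support of an effective ample divisor. This property survives blow-ups with centers in the boundary, as well as finite quotients. This gives (1).

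{\it Step 2. Charts on $Y_2$.} Fix $J\subset\{1,\dots,m\}$, and work near the locus where $z_i=\infty$ exactly for $i\in J$. Put $u_i=1/z_i$ for $i\in J$. The flats meeting this locus are linear subspaces of the vector space $V$ with coordinates $x$ and $(z_i)_{i\notin J}$. So $Y_2$ is described there by the maximal wonderful model of a hyperplane arrangement in $V$~\cite{dp}.

Its strata are indexed by chains of flats $F_1\subsetneq\dots\subsetneq F_r$, with $r\ge0$. Put $F_0=0$ and $F_{r+1}=V$. For $0\le j\le r$, let $N_j$ be the orthogonal complement of $F_j$ in $F_{j+1}$ for an $S_p$-invariant inner product. Let $N_j^\circ\subset N_j$ be the complement of those hyperplanes of the arrangement that contain $F_j$ but not $F_{j+1}$. Let $T=\Gm^{r+1}$ act on the space
\[
\bA^{r+1}\times\bA^J\times N_0\times\dots\times N_r\ \ni\ (t_0,\dots,t_r,u,v_0,\dots,v_r)
\]
by $v_j\mapsto\tau_jv_j$, $t_0\mapsto\tau_0t_0$, $u\mapsto\tau_0^{-1}u$, and $t_j\mapsto\tau_{j-1}\tau_j^{-1}t_j$ for $j\ge1$. A neighborhood of the stratum in $Y_2$ is the quotient by $T$ of an open subset of this space. The map to $Y_1$ is given by the vector
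\[
v_0+t_1v_1+\dots+t_1\cdots t_rv_r\in V.
\]
The boundary is $t_0\cdots t_r=0$, and the stratum is defined by
\begin{equation}\label{eqn:stratum}
t_1=\dots=t_r=0,\qquad u=0,\qquad v_j\in N_j^\circ,\qquad(t_0,x(v_0))\ne0.
\end{equation}

{\it Step 3. Charts on $Y_3$.} The group $S_p$ permutes the strata. Let $W$ be the stabilizer of the chain. The map $Y_2/W\to Y_3$ is \'etale along the image of the stratum, and it embeds that image in $Y_3$.

Suppose first that $J\ne\{1,\dots,m\}$. Call the indices of the $x_a$ \emph{roots}, and the indices $i\notin J$ \emph{points}. Then $V$ is the space of positions of the roots and points on a line, up to translation. The flat $F_j$ is given by a partition $\Pi_j$ of the indices, in which each nonsingleton block contains both a root and a point. Let $\Pi_0$ have a single block, and let $\Pi_{r+1}$ be discrete.

For a nonsingleton block $\beta$ of $\Pi_j$, let $R_{j,\beta}$ be the set of roots in $\beta$ that are singletons in $\Pi_{j+1}$. These sets partition the roots. Since $S_p$ fixes the points, $W$ preserves every nonsingleton block. Hence $W=\prod_jW_j$, where $W_j$ is the product over $\beta$ of the symmetric groups on $R_{j,\beta}$. The group $W_j$ acts by reflections on $N_j$, and trivially on the other $N_k$.

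A vector in $N_j\cong F_{j+1}/F_j$ records, for each $\beta$, the positions up to translation of the blocks of $\Pi_{j+1}$ inside $\beta$. Let $y_1,y_2,\dots$ be the positions of those blocks that contain a point, normalized by $y_1=0$. Let $P_\beta$ be the monic polynomial whose zeros are the positions of the elements of $R_{j,\beta}$. As $\beta$ varies, the $y_k$ with $k\ge2$ and the coefficients of $P_\beta$ identify $N_j/W_j$ with an affine space, on which $\Gm$ acts diagonally. The open subset $Q_j=N_j^\circ/W_j$ is defined by the following conditions for each $\beta$:
\begin{equation}\label{eqn:Q}
P_\beta(y_k)\ne0,\qquad y_k\ne y_{k'}\ \text{ for $k\ne k'$, unless both blocks are singletons.}
\end{equation}
In the remaining case $J=\{1,\dots,m\}$, we have $r=0$ and $W=S_p$, and $Q_0=\fh/S_p$ is an affine space with a diagonal action.

In all cases, $Y_2/W$ is locally the quotient by $T$ of an open subset of
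\[
\textstyle\mathbb V=\bA^{r+1}\times\bA^J\times\prod_jN_j/W_j.
\]
This is an affine space with a diagonal $T$-action over $\Q$.

{\it Step 4. A partition of $Y_3$.} For every $n\ge1$, the fixed locus $Q_j^{\mu_n}$ is polynomial, and is empty or geometrically irreducible. This is clear for $\fh/S_p$. In the other cases, first take $n=1$. Sort the points by which $y_k$ coincide, and apply inclusion--exclusion to the conditions $P_\beta(y_k)=0$. This expresses $[Q_j]$ in terms of affine spaces and configuration spaces of points on a line. For $n\ge2$, all $y_k$ vanish on the fixed locus. By~\eqref{eqn:Q}, that locus is then empty or a product of copies of $\Gm$ and $\bA^1$.

The same assertions hold for $Q_0\smallsetminus\{x=0\}$. Indeed, the subset removed is empty or the complement of rational hyperplanes in a vector space on which $\Gm$ acts by scalars.

Now divide the quotient of~\eqref{eqn:stratum} by $W$ into pieces $\tilde S$, according to whether $t_0$ vanishes and according to the stabilizer $\Gamma\subset T$. Each $\tilde S$ is a product. One possible factor is $\Gm\times Q_0$. Every other factor is the locus with stabilizer exactly $\mu_n$, for some $n$, in $Q_0\smallsetminus\{x=0\}$ or in $Q_j$ with $j\ge1$. Such a locus is open in the $\mu_n$-fixed locus, so it is geometrically irreducible if nonempty. It is polynomial by descending induction on $n$.

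The image $S\subset Y_3$ of $\tilde S$ is the base of a torsor under the split torus $T/\Gamma$. So $[\tilde S]=(\bL-1)^{r+1}[S]$. We have thus partitioned $Y_3$ into irreducible polynomial subvarieties $S$.

{\it Step 5. The resolution over a piece.} Fix a point of a piece $S$. Let $A$ be the set of coordinates on $\mathbb V$ that do not vanish over it. Then $T/\Gamma$ is a subtorus of $\Gm^A$. Choose a complementary subtorus $T'$. Split the coordinates outside $A$ into two affine spaces $\bA'$ and $\bA''$. Here $\bA''$ receives those that are among the $t_j$ or have a nontrivial $\Gamma$-weight.

The locus in $\mathbb V$ where the coordinates in $A$ are invertible has quotient
\[
(T'\times\bA')\times C,\qquad\text{where }C=\bA''/\Gamma.
\]
The boundary is pulled back from a torus-stable subset of the split toric variety $C$. The open subset $S'\subset S$ that lies in this chart is contained in $(T'\times\bA')\times\{0\}$.

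By equivariance, the functorial resolution $\tilde C$ of $C$ is a split toric variety. Its fiber $\Phi$ over $0$ is a union of torus orbits $O$. By functoriality, the pullback of $Y$ to our \'etale chart is open in $(T'\times\bA')\times\tilde C$. So the preimage of $S'$ in $Y$ is $S'\times\Phi$. Each boundary component of $Y$ pulls back to a union of divisors coming from toric divisors of $\tilde C$. Hence each irreducible set $S'\times O$ is either contained in or disjoint from a given face $Z$.

The part of $Z$ over $S'$ is therefore $S'\times\Phi_Z$, where $[\Phi_Z]$ is a polynomial in $\bL$. This polynomial is determined by the Hodge--Deligne polynomial of any complex fiber. As $S$ is irreducible, it is the same for all the charts $S'$. So the part of $Z$ over $S$ has class $[S][\Phi_Z]$. Summing over $S$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\eqref{it:s3}]
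Let $Y$ be given by Proposition~\ref{prop:compact} with $m=d-p+1$, and take $Y_0=Y$ and $\Sigma=\varnothing$. By Lemmas~\ref{lem:poly} and~\ref{lem:axioms}, we obtain a pair $(X,f)$ of relative dimension $d$ that is split over $\Q$.

The projection $U\to\bA^{p-1}$ has the section $z_1=\dots=z_m=\infty$. Suppose that a boundary component of $Y$ dominates the base. Its generic point maps to the locus $P(z_i)=0$ in $\bA^{p-1}\times(\bP^1)^m$ for some $i$. So its function field contains a root of the generic polynomial $P$, which is irreducible of degree $p$.

Lemma~\ref{lem:index} and Proposition~\ref{prop:cone}\eqref{it:c1} thus apply with $k=p-1$. They show that $\Psi_f(\ubk_{X_\eta}\{\dim X\})$ has nonzero perverse cohomology in a degree $\ge d-2(p-1)$. By Theorem~\ref{thm:main}\eqref{it:parity}, that degree is exactly $d-2(p-1)$.
\end{proof}

\end{document}
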